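# Factorizations of the presheaf pseudomonad and the classification of sound doctrines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The presheaf construction splits in several well-known ways as a composite of two pseudomonads, for instance as "finite colimits, then filtered colimits". We determine all possible inner factors, up to splitting idempotents. The main step is a complete classification of the sound doctrines of Adámek, Borceux, Lack and Rosický, and of weakly sound classes of weights, for ordinary categories, ∞-categories and every level in between. For ordinary categories there are four sporadic doctrines and three for each infinite regular cardinal. For ∞-categories there are four sporadic doctrines and one for each pair consisting of an infinite regular cardinal λ and a nullification of spaces generated by λ-small complexes.

## 1. Introduction

### 1.1 The problem and previous work

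The presheaf construction Psh is a lax-idempotent relative pseudomonad [FGHW]. Slattery [S] proved that it is strong and pseudocommutative, which expresses the fact that colimits commute with colimits. Its algebras were identified in [ASS].

The commutation of colimits with *limits* gives Psh a finer structure. It splits as a composite of two pseudomonads:

$$\mathrm{Psh}\simeq \mathrm{Ind}\circ(\text{finite colimits})\simeq \mathrm{Sind}\circ(\text{finite coproducts})\simeq \mathrm{Fam}\circ(\text{connected colimits}).$$

Here Ind, Sind and Fam freely add filtered colimits, sifted colimits and coproducts. The first splitting underlies Gabriel–Ulmer duality and the second underlies algebraic theories. Such splittings also supply the modalities on profunctors used by Cattani and Winskel [CW].

Adámek, Borceux, Lack and Rosický [ABLR] isolated the condition responsible, which they called *soundness*. Every sound doctrine has its own theory of accessible categories and its own Gabriel–Ulmer duality [CV]. The notion was extended to weights in [LR, DV, LT, T] and to higher categories in [R1, MW]. The following was known about which doctrines are sound.

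* For ordinary categories, lists of examples are given in [ABLR], [LT, Example 4.8] and [T, §2]. Individual non-examples include pullbacks and countable products [ABLR, AKV].
* For ∞-categories, Rezk [R1] treats the analogues of the classical examples, and also pullbacks, which give his *distilled* ∞-categories.
* Bjerrum, Johnstone, Leinster and Sawin [BJLS] study the classes of colimits cut out by commutation with limits in Set. They list seven that contain the filtered colimits, and refute the conjecture that there are no others. Without soundness, they show that a classification is at least as hard as that of finite simple groups.

To my knowledge, no classification of sound doctrines was known for either categories or ∞-categories. We give one.

### 1.2 Definitions

Fix $0\le n\le\infty$. Let $\mathcal V$ be the ∞-category of $n$-truncated spaces, with truncation functor $\tau_n$. A **category** means an ∞-category whose mapping spaces lie in $\mathcal V$. Thus $n=0$ gives ordinary categories and $n=\infty$ gives ∞-categories.

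For small $C$ put $P(C)=\mathrm{Fun}(C^{op},\mathcal V)$, with Yoneda embedding $y$. For $X\in P(C)$ write $\|X\|=\operatorname{colim}X\in\mathcal V$. Write $|C|$ for the untruncated classifying space of $C$.

A **weight** is a presheaf on a small category. A small category $K$ is identified with the terminal weight $1_K\in P(K)$, which gives colimits over $K$ and limits over $K^{op}$. For a class $\Phi$ of weights:

* $\overline\Phi(C)\subseteq P(C)$ is the closure of the representables under $\Phi$-weighted colimits and retracts. We write $K\in\overline\Phi$ if $1_K\in\overline\Phi(K)$. Two classes are **equivalent** if they have the same closures.
* $\mathrm{Filt}(\Phi)$ is the class of small categories $J$ such that $\mathrm{Map}(\varphi,-)$ preserves $J$-colimits for every $\varphi\in\Phi$. That is, $J$-colimits commute with $\Phi$-limits in $\mathcal V$.
* $\Phi$ is **factorizing** if, for every small $C$, every $X\in P(C)$ is a colimit $\operatorname{colim}_{j\in J}X_j$ with $J\in\mathrm{Filt}(\Phi)$ and all $X_j\in\overline\Phi(C)$. Compare [LT, Proposition 4.9].

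A set $\mathbb D$ of small categories is a **sound doctrine** if the following condition implies $J\in\mathrm{Filt}(\mathbb D)$: for every diagram $K\to J$ with $K\in\mathbb D$, the category $E$ of cocones has $\tau_n|E|\simeq *$. This is the definition of [ABLR] for $n=0$ and of [R1] for $n=\infty$, written in terms of colimit shapes.

We call $\Phi$ **weakly sound** if free $\Phi$-cocompletions of small categories are essentially small and every small $\Phi$-cocomplete category lies in $\mathrm{Filt}(\Phi)$. Sound doctrines have this property. So do the weakly sound classes of Set-weights of [LR, T]: apply their definition to terminal presheaves.

Let $\lambda$ be an infinite regular cardinal. A CW complex is *λ-small* if it has fewer than $\lambda$ cells. A category is *λ-small* if it is presented by a simplicial set with fewer than $\lambda$ nondegenerate simplices. We use simplicial sets and the categories they present interchangeably as diagram shapes. We also allow $\lambda=\infty$. Then "λ-small" means small, "λ-filtered" means $\kappa$-filtered for every $\kappa$, and every presheaf is λ-compact.

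A space $B$ is **$A$-null** if $B\to\mathrm{Map}(A,B)$ is an equivalence (see [F]). For a class $\mathcal A$ of spaces, let $\mathcal N(\mathcal A)$ consist of the $B\in\mathcal V$ that are $A$-null for all $A\in\mathcal A$. A **λ-null class** is a class $\mathcal N=\mathcal N(\mathcal A)$ where $\mathcal A$ consists of λ-small complexes. If $\lambda=\infty$, we also require $\mathcal N$ to be reflective in $\mathcal V$. A space $A$ is **$\mathcal N$-acyclic** if every $B\in\mathcal N$ is $A$-null. Define

$$\mathbb D(\lambda,\mathcal N)=\{K : K\text{ is }\lambda\text{-small and }|K|\text{ is }\mathcal N\text{-acyclic}\},$$

$$\mathcal F(\lambda,\mathcal N)=\{J:\text{every coslice }J_{j/}\text{ is }\lambda\text{-filtered, and }|J|\in\mathcal N\}.$$

### 1.3 Results

Let $\mathbf 0$ and $\mathbf 2$ be the discrete categories with zero and two objects.

**Theorem A.** *A class of weights is factorizing if and only if it is equivalent to one of the following pairwise inequivalent classes.*

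* **(I)** *One of the four subsets of $\{\mathbf 0,\mathbf 2\}$.*
* **(II)** *A class $\mathbb D(\lambda,\mathcal N)$, where $\lambda$ is an infinite regular cardinal or $\infty$, and $\mathcal N$ is a λ-null class.*

*In case (II), $\mathrm{Filt}(\Phi)=\mathcal F(\lambda,\mathcal N)$, and $\overline\Phi(C)$ consists of the λ-compact presheaves $X$ for which $\|X\|$ is $\mathcal N$-acyclic.*

*The classes in (I), and those in (II) with $\lambda<\infty$, are sound doctrines. Every sound doctrine, and every weakly sound class of weights, is equivalent to exactly one of these.*

**Corollary B.** *For ordinary categories, the sound doctrines are, up to equivalence, exactly the following, where λ ranges over the infinite regular cardinals. Allowing $\lambda=\infty$ gives all factorizing classes.*

| Colimits in $\Phi$ | $\mathrm{Filt}(\Phi)$ |
|---|---|
| none | all categories |
| initial object | connected |
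| binary coproducts | sifted or empty |
| finite coproducts | sifted |
| λ-small connected | coproducts of λ-filtered categories |
| λ-small nonempty | λ-filtered or empty |
| λ-small | λ-filtered |

Exactly seven of these classes contain all filtered categories, and they are the seven of [BJLS]. So the conjecture refuted there is true for sound doctrines. In higher dimensions the answer is very different.

**Corollary C.** *For $n\ge1$ there are exactly $2^{\aleph_0}$ inequivalent sound doctrines $\mathbb D$ such that $\mathrm{Filt}(\mathbb D)$ contains all filtered categories.*

*For $n=\infty$ and any spectrum $E$, the nonempty finite ∞-categories $K$ with $\widetilde E^*(|K|)=0$ form a sound doctrine. At each prime, the Morava K-theories of different heights give inequivalent doctrines.*

Finally we return to pseudomonads, with $n=0$. Let $\mathcal P$ be the small-presheaf pseudomonad on the 2-category CAT of locally small categories [DL]. Consider

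* a relative pseudomonad $S$ along $\mathrm{Cat}\to\mathrm{CAT}$, with a morphism $\sigma:S\to\mathrm{Psh}$, and
* a pseudomonad $T$ on CAT, with a morphism $\rho:T\to\mathcal P$.

Morphisms preserve units and extensions up to coherent isomorphism. Let $R_C:\mathcal P(SC)\to \mathrm{Psh}\,C$ be the cocontinuous extension of $\sigma_C$. We call these data a **factorization of Psh** if

$$m_C=R_C\circ\rho_{SC}:TSC\longrightarrow \mathrm{Psh}\,C$$

is an equivalence for every small $C$. Neither factor is assumed to be lax-idempotent or to be a cocompletion.

**Theorem D.** *In every factorization of Psh, each $\sigma_C$ is fully faithful, and $S$ is a lax-idempotent strong relative pseudomonad, hence pseudocommutative. There is a unique class $\mathbb D$ in the table of Corollary B, with $\lambda=\infty$ allowed, such that $\overline{\mathbb D}(C)$ is the closure of $SC$ under retracts for every $C$. Every class in the table occurs.*

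We make no uniqueness claim for the outer factor $T$.

The examples in Corollary B are known. The new results are the completeness of that list, the general family $\mathbb D(\lambda,\mathcal N)$ and its completeness for $n\geq 1$, and Theorem D. The method is to apply the factorization hypothesis to the terminal presheaf on three test posets: a span, an infinite zigzag and a wide span.

## 2. Preliminaries

We use the following standard facts from [HTT]. Their truncated versions follow by applying $\tau_n$.

1. For $G:C\to E$ with $E$ cocomplete, the weighted colimit $X\mapsto X\star G$ is the cocontinuous extension of $G$. It is the colimit of $G$ over the category of elements $C/X$. Also $P(C)_{/X}\simeq P(C/X)$ (5.1.5.6, 5.1.6.12).
2. All λ-small colimits are generated by pushouts and λ-small coproducts, and dually for limits (§4.4.2).
3. An ∞-category $J$ is λ-filtered, meaning that all λ-small diagrams in it have cocones, if and only if $J$-colimits commute with λ-small limits of spaces (5.3.3.3). In that case $|J|$ is contractible, the coslices $J_{j/}$ are λ-filtered, and the projections $J_{j/}\to J$ are cofinal.
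4. A colimit of spaces indexed by a space $B$ is the total space of the corresponding fibration over $B$. The subcategory $\mathcal V$ is closed in spaces under limits, coproducts, filtered colimits, and colimits indexed by any $B\in\mathcal V$.

The formal statements below are close to those in [KS, R2].

**Lemma 2.1.** *Let $\Phi$ be a class of weights.*

* **(a)** *A cocontinuous functor $P(C)\to P(D)$ sending representables into $\overline\Phi(D)$ sends $\overline\Phi(C)$ into $\overline\Phi(D)$. In particular, $\|X\|\in\overline\Phi(1)$ for $X\in\overline\Phi(C)$. Also $K\in\overline\Phi$ if and only if every $\overline\Phi(D)$ is closed under $K$-colimits.*
* **(b)** *If $\varphi\in\overline\Phi(C)$ and $J\in\mathrm{Filt}(\Phi)$, then $\mathrm{Map}(\varphi,-)$ preserves $J$-colimits. In particular, every map $\varphi\to\operatorname{colim}_JY_j$ factors through some $Y_j$.*
* **(c)** *If some $X\in\overline\Phi(K)$ admits a map $1_K\to X$, then $K\in\overline\Phi$.*
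* **(d)** *Suppose $\Phi$ is factorizing. Then $X\in\overline\Phi(C)$ if and only if $\mathrm{Map}(X,-)$ preserves $\mathrm{Filt}(\Phi)$-colimits. In that case $C/X\in\overline\Phi$.*
* **(e)** *If $J$-colimits commute with $K^{op}$-limits in $\mathcal V$, then every diagram $d:K\to J$ has a cocone.*

*Proof.* For (a) and (b), the objects with the stated property include the representables and are closed under $\Phi$-colimits and retracts. For (b) this uses $\mathrm{Map}(\varphi\star G,Y)\simeq\mathrm{Map}(\varphi,\mathrm{Map}(G-,Y))$. In (c), $1_K$ is a retract of $X$.

For (d), write $X=\operatorname{colim}_JX_j$ as in the definition of factorizing. If $\mathrm{Map}(X,-)$ preserves this colimit, then $X$ is a retract of some $X_j$. The converse is (b).

Now let $X\in\overline\Phi(C)$. Write the terminal object of $P(C/X)\simeq P(C)_{/X}$ as a $\mathrm{Filt}(\Phi)$-colimit of objects $(Y_j\to X)\in\overline\Phi(C/X)$. By (b), some $Y_j\to X$ has a section, so (c) applies.

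For (e), we have
$$\operatorname{colim}_x\lim_k J(dk,x)\simeq\lim_k\operatorname{colim}_xJ(dk,x)\simeq *,$$
so some $\lim_kJ(dk,x)$ is nonempty. ∎

By (b), both $\mathrm{Filt}(\Phi)$ and the property of being factorizing depend only on the equivalence class of $\Phi$. By (d), factorizing classes with the same $\mathrm{Filt}$ are equivalent.

**Lemma 2.2.** *A weakly sound class $\Phi$ is factorizing, and each $\overline\Phi(C)$ is essentially small.*

*Proof.* Let $A\subseteq P(C)$ be the closure of the representables under $\Phi$-colimits. It is essentially small. It is dense because it is full and contains the representables. So any $X\in P(C)$ is the colimit of $A/X\to P(C)$. The category $A/X$ is $\Phi$-cocomplete, so it lies in $\mathrm{Filt}(\Phi)$. If $X\in\overline\Phi(C)$, then Lemma 2.1(b) makes $X$ a retract of an object of $A$. ∎

For a set $I$, let $W_I$ be the poset with a least element $0$ and pairwise incomparable elements $i\in I$ above it. Colimits over $W_I$ are wide pushouts. Put $\Lambda=W_{\{1,2\}}$, the shape of pushouts.

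## 3. Classes without pushouts

Call a presheaf $\psi$ *connected* if $\|\psi\|$ is connected, hence nonempty. Every presheaf is a coproduct of connected ones. A map from a connected presheaf to a coproduct factors through one summand.

The first step below is in the spirit of Foltz's use of a span with no cocone [BJLS, Lemma 2.2].

**Proposition 3.1.** *If $\Phi$ is factorizing and $\Lambda\notin\overline\Phi$, then every $\varphi\in\overline\Phi(C)$ is a coproduct of retracts of representables.*

*Proof.* An object $X\in\overline\Phi(\Lambda)$ is a cospan $X(1)\to X(0)\leftarrow X(2)$. By Lemma 2.1(c) its pullback is empty. So no component of $X(0)$ is hit by both $X(1)$ and $X(2)$. Hence $X=X'\sqcup X''$ with $X'(2)=\emptyset$ and $X''(1)=\emptyset$. It follows that $X\to1_\Lambda$ factors through $y(1)\sqcup y(2)$.

Write $1_\Lambda=\operatorname{colim}_JX_j$ with $J\in\mathrm{Filt}(\Phi)$ and $X_j\in\overline\Phi(\Lambda)$. Let $G=(G_1\leftarrow G_0\to G_2)$ be any span in $P(C)$. Its pushout is
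$$Z=1_\Lambda\star G=\operatorname{colim}_J\,(X_j\star G).$$
Any map $\varphi\to Z$ factors through some $X_j\star G$, and therefore lifts to $G_1\sqcup G_2$.

Now write $\varphi=\psi\sqcup\psi'$ with $\psi$ connected, and let $h:\psi\to Z$. The object $Z\sqcup\psi'$ is the pushout of $G_1\sqcup\psi'\leftarrow G_0\to G_2$. So $h\sqcup 1:\varphi\to Z\sqcup\psi'$ lifts to $G_1\sqcup\psi'\sqcup G_2$. The restriction of the lift to $\psi$ lands in one of these three summands. It cannot land in $\psi'$, because $Z$ and $\psi'$ are disjoint. Thus every map from $\psi$ to a pushout factors through one of the two legs.

Consider the presheaves $Z$ such that every map $\psi\to Z$ factors through a representable. This class contains the representables. It is closed under coproducts because $\psi$ is connected, and under pushouts by the last paragraph. So it is all of $P(C)$. Applying this to the identity of $\psi$ proves the claim. ∎

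The next argument uses zigzags of unbounded length. This is the obstruction to infinitary sifted colimits studied in [AKV].

**Proposition 3.2.** *If $\Phi$ is factorizing and $\Lambda\notin\overline\Phi$, then $\Phi$ is equivalent to a subset of $\{\mathbf0,\mathbf2\}$.*

*Proof.* We first show that $\overline\Phi(1)$ contains no infinite set. Otherwise it contains the retract $\mathbb N$. By Lemma 2.1(d) and (b), $\mathrm{Filt}(\Phi)$-colimits then commute with countable products.

Let $Z$ be the poset $z_0>z_1<z_2>z_3<\cdots$. Write $1_Z=\operatorname{colim}_JX_j$ with $J\in\mathrm{Filt}(\Phi)$ and $X_j\in\overline\Phi(Z)$. Retracts of representables on a poset are representable. So Proposition 3.1 gives
$$X_j=\coprod_{x\in G(j)}y(t(x)),\qquad G(j)=\|X_j\|,\quad t(x)\in Z.$$
Here $G$ is a set-valued functor on $J$ with $\operatorname{colim}G=\|1_Z\|=*$. If an arrow of $J$ sends $x$ to $x'$, then $t(x)\le t(x')$.

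Each $z_{2k}$ is maximal, and $1_Z(z_{2k})$ is nonempty. So there are $j_k\in J$ and $x_k\in G(j_k)$ with $t(x_k)=z_{2k}$. By Lemma 2.1(e) all the $j_k$ map to a single $j$. We may therefore assume that $x_k\in G(j)$ for all $k$.

Now $\operatorname{colim}_J(G^{\mathbb N})\simeq(\operatorname{colim}_JG)^{\mathbb N}\simeq *$. Hence $(x_k)_k$ and the constant sequence $(x_0)_k$ are joined by a zigzag of some finite length $\ell$ in the category of elements of $G^{\mathbb N}$. Applying $t$ in coordinate $k$ joins $z_{2k}$ to $z_0$ by a zigzag of length at most $\ell$. This is impossible when $2k>\ell$.

Put $\mathbb D=\{\mathbf 0,\mathbf 2\}\cap\overline\Phi(1)$. Then $\overline{\mathbb D}(C)\subseteq\overline\Phi(C)$ by Lemma 2.1(d) and (a). Conversely, any $\varphi\in\overline\Phi(C)$ is a coproduct of retracts of representables, indexed by the set $\|\varphi\|\in\overline\Phi(1)$. This set is finite. If it is empty then $\mathbf0\in\mathbb D$. If it has at least two elements then it retracts onto $\mathbf 2$, so $\mathbf2\in\mathbb D$. In all cases $\varphi\in\overline{\mathbb D}(C)$. ∎

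## 4. Categories with filtered coslices

For $\lambda=\omega$ the categories in this section are the distilled categories of [R1]. We prove what we need about them. For $b\in|J|$, let $J_b$ be the homotopy fibre of $J\to|J|$ over $b$. A functor to a space is a cocartesian fibration, so
$$\operatorname{colim}_J\;\simeq\;\operatorname{colim}_{b\in|J|}\operatorname{colim}_{J_b}.\tag{1}$$

**Lemma 4.1.** *Suppose every $J_{j/}$ is λ-filtered. Then every $J_b$ is λ-filtered. Moreover, with colimits taken in spaces,*
$$\Omega_j|J|\simeq\operatorname{colim}_{x\in J}\,J(j,x)\times J(j,x)\simeq\operatorname{colim}_{x\in J_{j/}}J(j,x).$$

*Proof.* Working in spaces, put
$$L_i(j)=\operatorname{colim}_{x\in J}J(i,x)\times J(j,x)\simeq\operatorname{colim}_{x\in J_{j/}}J(i,x)\simeq|J_{i/}\times_JJ_{j/}|.$$
For $u:j\to j'$, the functor $J_{j'/}\simeq(J_{j/})_{u/}\to J_{j/}$ is cofinal. So $L_i$ inverts all arrows and is a local system on $|J|$. Its total space is
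$$\operatorname{colim}_jL_i(j)\simeq\operatorname{colim}_xJ(i,x)\simeq *,$$
and $L_i(i)$ is nonempty. Hence $L_i$ is the path fibration based at $i$. This gives the formula.

If $|J|$ is contractible, then all $L_i(j)$ are contractible. This says that $J_{j/}\to J$ is cofinal, so $J$ is λ-filtered by fact 3.

In general, $J_b\to J$ is a left fibration, so the coslices of $J_b$ are coslices of $J$. Applying (1) to the constant functor $*$ shows that $|J_b|$ is a fibre of the identity of $|J|$, hence contractible. So the previous case applies to $J_b$. ∎

**Lemma 4.2.** *Let $B\in\mathcal V$ and $X\in P(C)$. Then $\mathrm{Map}(X,-)$ preserves $B$-indexed colimits if and only if $B$ is $\|X\|$-null.*

*Proof.* The colimit $Y$ of a diagram $(Y_b)_{b\in B}$ maps to the constant presheaf $\underline B$, with fibres $Y_b$. The induced map
$$\mathrm{Map}(X,Y)\to\mathrm{Map}(X,\underline B)=\mathrm{Map}(\|X\|,B)$$
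has fibre $\mathrm{Map}(X,Y_b)$ over the constant map at $b$. So the comparison $\operatorname{colim}_b\mathrm{Map}(X,Y_b)\to\mathrm{Map}(X,Y)$ is a base change of $B\to\mathrm{Map}(\|X\|,B)$. It equals that map when every $Y_b$ is terminal. ∎

Combining (1) with the two lemmas gives the following.

**Corollary 4.3.** *If $X$ is λ-compact and $\|X\|$ is $\mathcal N$-acyclic, then $\mathrm{Map}(X,-)$ preserves $J$-colimits for all $J\in\mathcal F(\lambda,\mathcal N)$.* ∎

## 5. Classes with pushouts

Throughout this section, $\Phi$ is factorizing and $\Lambda\in\overline\Phi$. Let $\lambda$ be the least cardinal with $W_\lambda\notin\overline\Phi$, or $\infty$ if there is none. Put $\mathcal N=\mathcal N(\overline\Phi(1))$.

We have $\lambda>2$. A wide pushout indexed by $\coprod_{i\in I}I_i$ is an $I$-indexed wide pushout of $I_i$-indexed ones. So $\lambda$ is an infinite regular cardinal or $\infty$.

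**Lemma 5.1.** $\mathrm{Filt}(\Phi)\subseteq\mathcal F(\lambda,\mathcal N)$.

*Proof.* Let $J\in\mathrm{Filt}(\Phi)$. The functor $L=\operatorname{colim}_J:\mathrm{Fun}(J,\mathcal V)\to\mathcal V$ preserves wide pullbacks with fewer than $\lambda$ legs, and $L(J(j,-))=*$. The colimit functor of $J_{j/}$ is the composite
$$\mathrm{Fun}(J_{j/},\mathcal V)\simeq\mathrm{Fun}(J,\mathcal V)_{/J(j,-)}\xrightarrow{\,L\,}\mathcal V.$$
It therefore preserves the terminal object and λ-small wide pullbacks, hence all λ-small limits. By Lemma 2.1(e), $J_{j/}$ is λ-filtered.

Next we show that $|J|\in\mathcal V$. This is only an issue for $n<\infty$. Since $L$ preserves pullbacks and $L(1)=\tau_n|J|$, we have
$$L\big(J(j,-)\times J(j,-)\big)\simeq\Omega_j\tau_n|J|.$$
By Lemma 4.1 the left side is $\tau_n\Omega_j|J|$. The same lemma shows that $\Omega_j|J|$ is a filtered colimit of $n$-truncated spaces, so it is already $n$-truncated. Thus $\Omega_j|J|\simeq\Omega_j\tau_n|J|$ is $(n-1)$-truncated for every $j$. So $|J|$ is $n$-truncated.

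Finally, $J\to|J|$ is cofinal, so $|J|\in\mathrm{Filt}(\Phi)$. Lemmas 2.1(b) and 4.2 give $|J|\in\mathcal N$. ∎

**Lemma 5.2.** *Every $\varphi\in\overline\Phi(C)$ is λ-compact.*

*Proof.* We may assume $\lambda<\infty$.

*Step 1: objects of $\overline\Phi(1)$ have fewer than λ components.* Otherwise the set $\lambda$ is a retract of one of them. By Lemma 2.1(d), the discrete category $\lambda$ then lies in $\overline\Phi$. Pushouts and coproducts of size $\lambda$ generate wide pushouts with $\lambda$ legs. This contradicts $W_\lambda\notin\overline\Phi$.

*Step 2: for any set $I$ and $X\in\overline\Phi(W_I)$, the support*
$$\operatorname{supp}X=\{i\in I:X(i)\neq\emptyset\}$$
*has size less than λ.* By Step 1, $X(0)=\|X\|$ has fewer than $\lambda$ components. Suppose the support has size at least $\lambda$. By regularity, a single component of $X(0)$ is hit by $X(i)$ for all $i$ in some subset $I'$ of size $\lambda$. The restriction of $X$ to $W_{I'}$ then admits a map from the terminal presheaf.

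Restriction $P(W_I)\to P(W_{I'})$ is cocontinuous. It preserves representables, since it sends $y(i)$ to $y(0)$ for $i\notin I'$. So $W_{I'}\in\overline\Phi$ by Lemma 2.1(a) and (c), a contradiction.

*Step 3.* Write $\varphi$ as a colimit of representables indexed by a simplicial set $K$. Let $I$ be the set of simplices of $K$, and let $Q$ be the poset of subsets of $I$ of size less than $\lambda$. For $U\in Q$, let $\varphi_U$ be the colimit over the simplicial subset generated by $U$. Each $\varphi_U$ is λ-compact. Since $K$ is the filtered union of these subsets, $\varphi=\operatorname{colim}_{U\in Q}\varphi_U$ [HTT, §4.2.3].

Write $1_{W_I}=\operatorname{colim}_JX_j$ with $J\in\mathrm{Filt}(\Phi)$ and $X_j\in\overline\Phi(W_I)$. By Step 2, $u(j)=\operatorname{supp}X_j$ defines a functor $u:J\to Q$.

By (1) and Lemma 5.1, the presheaves $\operatorname{colim}_{J_b}X_j$ are the fibres of a map from $1_{W_I}$ to the constant presheaf on $|J|$. Since $W_I$ is connected, this map lands in one component of $|J|$. Choose $b$ in that component. The fibre over $b$ is nonempty at every $i\in I$. So each $i$ lies in $u(j)$ for some $j\in J_b$.

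By Lemma 4.1, $J_b$ is λ-filtered. Hence for each $U\in Q$ the full subcategory $\{j\in J_b:U\subseteq u(j)\}$ is nonempty. It is also upward closed, so it is filtered and therefore weakly contractible. Thus $J_b\to Q$ is cofinal, and the composite
$$\operatorname{colim}_{J_b}\varphi_{u(j)}\longrightarrow\operatorname{colim}_{J}\varphi_{u(j)}\longrightarrow\varphi$$
is an equivalence. The second map therefore has a section. By Lemma 2.1(b) this section factors through some $\varphi_{u(j)}$. So $\varphi$ is a retract of a λ-compact object. ∎

**Lemma 5.3.** *$\mathcal N$ is a λ-null class.*

*Proof.* Suppose first that $\lambda=\infty$. Write $X\in\mathcal V=P(1)$ as $\operatorname{colim}_JA_j$ with $J\in\mathrm{Filt}(\Phi)$ and $A_j\in\overline\Phi(1)$. For $B\in\mathcal N$,
$$\mathrm{Map}(X,B)\simeq\lim_j\mathrm{Map}(A_j,B)\simeq\mathrm{Map}(|J|,B).$$
Since $|J|\in\mathcal N$ by Lemma 5.1, the map $X\to|J|$ is a reflection into $\mathcal N$.

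Now let $\lambda<\infty$. Let $\mathcal V_\lambda$ consist of the objects $\tau_nF$ with $F$ a λ-small complex. It is closed under finite colimits in $\mathcal V$. Indeed, when $n<\infty$, a map $\tau_nF\to\tau_nF'$ lifts to a map from the $(n+1)$-skeleton of $F$ to $F'$. Every object of $\mathcal V$ is a λ-filtered colimit of objects of $\mathcal V_\lambda$. So by Lemma 5.2, each $A\in\overline\Phi(1)$ is a retract of an object of $\mathcal V_\lambda$, say with inclusion $i$ and retraction $r$.

It suffices to find $A'\in\mathcal V_\lambda$ with $\mathcal N(\{A'\})=\mathcal N(\{A\})$. We may assume that $A$ has a point $a$. We use Mather's trick [Ma]. The coequalizers of $(1,ri)$ and of $(1,ir)$ agree, since both are the colimit of the diagram formed by the two arrows $i$ and $r$. Hence $\tau_n(A\times S^1)\in\mathcal V_\lambda$, and so
$$A'=\tau_n\big((A\times S^1)/(\{a\}\times S^1)\big)\in\mathcal V_\lambda.$$
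For pointed $B\in\mathcal V$ we have $\mathrm{Map}_*(A',B)\simeq\mathrm{Map}(S^1,\mathrm{Map}_*(A,B))$. This is contractible exactly when $\mathrm{Map}_*(A,B)$ is. A space is null for a pointed space exactly when the pointed mapping space is contractible at every basepoint of the target. So $A'$ works. ∎

**Proposition 5.4.** *We have $\mathrm{Filt}(\Phi)=\mathcal F(\lambda,\mathcal N)$. Moreover $\overline\Phi(C)$ consists of the λ-compact $X$ for which $\|X\|$ is $\mathcal N$-acyclic.*

*Proof.* Objects of $\overline\Phi(C)$ have these two properties, by Lemmas 5.2 and 2.1(a). So Corollary 4.3 gives $\mathcal F(\lambda,\mathcal N)\subseteq\mathrm{Filt}(\Phi)$, and Lemma 5.1 gives equality. Conversely, any $X$ with the two properties lies in $\overline\Phi(C)$, by Corollary 4.3 and Lemma 2.1(d). ∎

## 6. Existence, and proof of the classification

Let $\mathcal N=\mathcal N(\mathcal A)$ be any λ-null class, with $\mathcal A$ consisting of λ-small complexes, and put $\mathbb D=\mathbb D(\lambda,\mathcal N)$. For $K\in\mathbb D$, the weight $1_K$ is λ-compact and $\|1_K\|=\tau_n|K|$ is $\mathcal N$-acyclic. So Corollary 4.3 gives
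$$\mathcal F(\lambda,\mathcal N)\subseteq\mathrm{Filt}(\mathbb D).\tag{2}$$

**Lemma 6.1.** *Let $\lambda<\infty$, let $A$ be a λ-small complex, and let $J$ be a simplicial set. Every map $A\to|J|$ is homotopic to a composite $A\simeq|K|\to|J|$ induced by a simplicial map $K\to J$ with $K$ λ-small.*

*Proof.* Represent the map by $K_0\to\mathrm{Ex}^\infty J$ with $K_0$ λ-small. If $\lambda=\omega$, it factors through some $\mathrm{Ex}^kJ$, and we take its transpose $\mathrm{sd}^kK_0\to J$.

If $\lambda>\omega$, it factors through $\mathrm{Ex}^\infty J_0$ for some λ-small $J_0\subseteq J$. The small object argument factors $K_0\to\mathrm{Ex}^\infty J_0$ as a weak equivalence followed by a Kan fibration $E\to\mathrm{Ex}^\infty J_0$, with $E$ λ-small. Take $K=E\times_{\mathrm{Ex}^\infty J_0}J_0$. By right properness, $K\to E$ is a weak equivalence. ∎

**Proposition 6.2.** *If $\lambda<\infty$, then $\mathbb D$ is sound and $\mathrm{Filt}(\mathbb D)=\mathcal F(\lambda,\mathcal N)$.*

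*Proof.* Suppose only that every diagram $K\to J$ with $K\in\mathbb D$ has a cocone. We show that $J\in\mathcal F(\lambda,\mathcal N)$. Together with (2) and Lemma 2.1(e), this proves both assertions.

A λ-small diagram $K\to J_{j/}$ is a diagram $K^{\triangleleft}\to J$. Since $|K^\triangleleft|$ is contractible, this diagram has a cocone. So $J_{j/}$ is λ-filtered.

If $n<\infty$, add $S^{n+1}$ to $\mathcal A$. This does not change $\mathcal N$, and now an arbitrary space lies in $\mathcal N$ exactly when it is $A$-null for all $A\in\mathcal A$. Fix such an $A$. Its iterated unreduced suspensions $\Sigma^kA$, for $k\ge0$, are λ-small and $\mathcal N$-acyclic. By Lemma 6.1 and our hypothesis, every map $\Sigma^kA\to|J|$ extends over the cone on $\Sigma^kA$.

If $A$ is empty, this says that $|J|$ is contractible, hence $A$-null. Otherwise choose a basepoint of $A$. A pointed map that is freely nullhomotopic is also nullhomotopic as a pointed map. So
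$$\pi_k\mathrm{Map}_*(A,|J|)=[\Sigma^kA,|J|]_*$$
is trivial for all $k\geq 0$ and all basepoints of $|J|$. Again $|J|$ is $A$-null. ∎

**Proposition 6.3.** *If $\lambda=\infty$, then $\mathbb D$ is factorizing and $\mathrm{Filt}(\mathbb D)=\mathcal F(\infty,\mathcal N)$.*

*Proof.* Let $\ell:\mathcal V\to\mathcal N$ be the reflection. We first show that the fibres $Y_b$ of a unit $\eta:Y\to B=\ell Y$ are $\mathcal N$-acyclic. This is a standard argument about modalities [RSS].

Let $E\to B$ be the fibration with fibres $\ell Y_b$. Its base and fibres lie in $\mathcal N$, so $E\in\mathcal N$. By the universal property of $\eta$, the map $Y\to E$ is homotopic over $B$ to $s\eta$ for some section $s$. So each unit $Y_b\to\ell Y_b$ is homotopic to the constant map at $s(b)$. By the universal property again, so is the identity of $\ell Y_b$. Hence $\ell Y_b\simeq *$, as claimed.

Now let $X\in P(C)$ and $B=\ell\|X\|$. The unit gives a map $X\to\underline B$, and $X=\operatorname{colim}_{b\in B}X_b$ is the colimit of its fibres. The space $\|X_b\|=\tau_n|C/X_b|$ is a fibre of $\|X\|\to B$, so it is $\mathcal N$-acyclic. Thus $C/X_b\in\mathbb D$ and $X_b\in\overline{\mathbb D}(C)$. Also $B\in\mathcal F(\infty,\mathcal N)$, because the coslices of a space are contractible. By (2), $\mathbb D$ is factorizing.

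The class $\mathbb D$ contains every $W_I$, and $\overline{\mathbb D}(1)$ contains $\tau_nA$ for every $A\in\mathcal A$. So Lemma 5.1 gives the inclusion opposite to (2). ∎

**Proof of Theorem A.** The doctrines in (I) are sound by the usual argument. The functor $\operatorname{colim}_J$ preserves the terminal object exactly when $\tau_n|J|\simeq*$. Products in $\mathcal V$ are cocontinuous in each variable, so $\operatorname{colim}_J$ preserves binary products exactly when it preserves the products $J(i,-)\times J(j,-)$. These are the cocone conditions for $\mathbf0$ and $\mathbf2$.

All the listed classes are therefore factorizing, by Lemma 2.2 and Propositions 6.2 and 6.3.

Conversely, let $\Phi$ be factorizing. If $\Lambda\notin\overline\Phi$, apply Proposition 3.2. If $\Lambda\in\overline\Phi$, then Lemma 5.3 and Proposition 5.4 give $\mathrm{Filt}(\Phi)=\mathcal F(\lambda,\mathcal N)$ for a λ-null class $\mathcal N$, together with the description of $\overline\Phi(C)$. By Propositions 6.2 and 6.3 and Lemma 2.1(d), $\Phi$ is equivalent to $\mathbb D(\lambda,\mathcal N)$.

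The four classes in (I) are distinguished by $\overline\Phi(1)$. None of their closures contains $\Lambda$, whereas every class in (II) does. The class $\mathcal F(\lambda,\mathcal N)$ determines $\mathcal N$, as the class of groupoids it contains. It determines $\lambda$, as the least infinite regular cardinal it contains as an ordered set, or $\infty$ if there is none. So the listed classes are pairwise inequivalent.

Finally, if $\lambda=\infty$, the closure on the arrow category contains the presheaf $I\to *$ for every set $I$. It is then not essentially small. By Lemma 2.2, this case does not arise from a weakly sound class. ∎

**Proof of Corollary B.** Let $n=0$. The $A$-null sets are the singletons if $A$ is empty, all sets if $A$ is connected, and the sets with at most one element otherwise. So for each $\lambda$ there are exactly three λ-null classes. Their acyclic spaces are, respectively, all spaces, the connected spaces and the nonempty spaces.

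If $|J|$ is homotopy discrete, the $J_b$ are the connected components of $J$. So Lemma 4.1 and fact 3 identify $\mathcal F(\lambda,\mathcal N)$ with the entries of the table. The first four rows are case (I). ∎

For $n=0$ our ω-small categories are the finitely presented ones. Finite categories give equivalent doctrines: replace a finitely presented category by the subdivision of a finite generating graph.

**Proof of Corollary C.** By Theorem A, the doctrines being counted are those of type (I) and those with $\lambda=\omega$. There are countably many homotopy types of finite complexes, so there are at most $2^{\aleph_0}$ of them. For a prime $p$ let $M_p=S^1\cup_pe^2$. For a prime $q$, the 1-type $K(\mathbb Z/q,1)$ is $M_p$-null exactly when $p\ne q$. So different sets of primes give different ω-null classes.

Now let $n=\infty$. Let $\mathcal A$ be the class of nonempty finite complexes with $\widetilde E^*(A)=0$. Then $\mathcal N(\mathcal A)$ contains $\emptyset$ and every $\Omega^\infty\Sigma^kE$. So a finite complex is $\mathcal N(\mathcal A)$-acyclic exactly when it lies in $\mathcal A$. The doctrine in the statement is therefore $\mathbb D(\omega,\mathcal N(\mathcal A))$, which is sound.

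For each prime and each $h\geq1$ there is a finite complex that is $K(i)$-acyclic for all $i<h$ but is not $K(h)$-acyclic [Mi]. So different heights give different null classes, and hence inequivalent doctrines. ∎

## 7. Factorizations of the presheaf pseudomonad

In this section $n=0$, so $P=\mathrm{Psh}$. Fix a factorization of Psh, and let $e$ be the unit of $T$. Then $\rho e\cong y$ and $me\cong\sigma$. Colimits of sets over large categories are taken in a larger universe.

**Lemma 7.1.** *Each $\sigma_C$ is fully faithful. For $X\in P(C)$, the presheaf $\mathrm{Hom}(\sigma_C-,X)$ on $SC$ is small.*

*Proof.* For $a\in SC$ and $t\in TSC$, the functors $\rho$ and $R$ induce maps
$$TSC(ea,t)\longrightarrow\mathcal P(SC)(ya,\rho t)=(\rho t)(a)\longrightarrow\mathrm{Hom}(\sigma a,mt),$$
natural in $a$. The composite is bijective because $m$ is fully faithful. So $\mathrm{Hom}(\sigma-,mt)$ is a retract of the small presheaf $\rho t$. Every $X$ is isomorphic to some $mt$, which proves the second claim.

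For $t=eb$, the second map is $\sigma:SC(a,b)\to\mathrm{Hom}(\sigma a,\sigma b)$. So $\sigma$ is full. Since $\rho e\cong y$, the functor $e$ is faithful, and hence so is $\sigma\cong me$. ∎

We now identify $SC$ with its essential image in $P(C)$, and let $\Phi$ be the class of all objects of all the categories $SC$. Since $\sigma$ preserves units and extensions, each $SC$ contains the representables and is closed under $\Phi$-weighted colimits.

**Lemma 7.2.** *For $X\in P(C)$, $G:C\to P(D)$ and $\varphi\in SD$, the canonical map*
$$\operatorname{colim}_{a\in SC/X}\mathrm{Hom}(\varphi,a\star G)\longrightarrow\mathrm{Hom}(\varphi,X\star G)$$
*is bijective.*

*Proof.* First suppose that $G=yf$ for a functor $f:C\to D$, so that $-\star G=f_!$. Put $g=Sf$. We have a diagram commuting up to isomorphism:

$$\begin{array}{ccccccc}
SC&\xrightarrow{e}&TSC&\xrightarrow{\rho}&\mathcal P(SC)&\xrightarrow{R}&P(C)\\
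\downarrow{\scriptstyle g}&&\downarrow{\scriptstyle Tg}&&\downarrow{\scriptstyle g_!}&&\downarrow{\scriptstyle f_!}\\
SD&\xrightarrow{e}&TSD&\xrightarrow{\rho}&\mathcal P(SD)&\xrightarrow{R}&P(D).
\end{array}$$

The first two squares paste to the naturality square of $y$, because $\rho e\cong y$ is a modification. The third square is the cocontinuous extension of $\sigma g\cong f_!\sigma$. So all three squares paste to that isomorphism.

Given functors $k:SC\to E$, $k':SD\to E'$ and $H:E\to E'$, an isomorphism $k'g\cong Hk$, and an object $x\in E$, composition defines a map
$$c_E(x):\int^{a\in SC}SD(\varphi,ga)\times E(ka,x)\longrightarrow E'(k'\varphi,Hx).$$
Pasting a further square on the right induces a morphism between the corresponding maps, in the arrow category of sets. So for $t\in TSC$ we obtain morphisms
$$c_{TSC}(t)\longrightarrow c_{\mathcal P(SC)}(\rho t)\longrightarrow c_{P(C)}(mt).$$
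Their composite is invertible, because $m_C$ and $m_D$ are fully faithful. The middle term is a bijection, by the coend formula for $g_!$. Hence its retract $c_{P(C)}(mt)$ is a bijection. For $X\cong mt$ this is the map in the statement.

For general $G$, choose a small full subcategory $D'\subseteq P(D)$ containing the representables and the image of $G$. Let $f:C\to D'$ and $h:D\to D'$ be the resulting functors. Then $h^*f_!\cong-\star G$, since both are cocontinuous and agree on representables. So
$$\mathrm{Hom}(\varphi,-\star G)\cong\mathrm{Hom}(h_!\varphi,f_!-).$$
As $h_!\varphi\in SD'$, the first case applies. ∎

**Proof of Theorem D.** Let $X\in P(C)$. By density, $X$ is the colimit of $SC/X\to P(C)$. By Lemma 7.1, $SC/X$ is the category of elements of a small presheaf. So it has a small full subcategory $J$ whose inclusion $\iota:J\to SC/X$ is final in the ordinary sense. We claim that $J\in\mathrm{Filt}(\Phi)$.

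First, $y:J\to SJ$ is final. For $a\in SJ$, the colimit $a\star\iota$ exists in $SC/X$, and
$$\mathrm{Hom}(a,yj)\cong\mathrm{Hom}(a\star\iota,\iota j)$$
naturally in $j$. So the comma category $a/y$ is isomorphic to $(a\star\iota)/\iota$, which is connected because $\iota$ is final.

Now let $G:J\to P(D)$ and $\varphi\in SD$. Finality of $y$, followed by Lemma 7.2 for the terminal presheaf on $J$, gives
$$\operatorname{colim}_{j\in J}\mathrm{Hom}(\varphi,Gj)\cong\operatorname{colim}_{a\in SJ}\mathrm{Hom}(\varphi,a\star G)\cong\mathrm{Hom}(\varphi,\operatorname{colim}G).$$
This proves the claim.

So every presheaf on $C$ is a $\mathrm{Filt}(\Phi)$-colimit of objects of $SC$. Thus $\Phi$ is factorizing, and by Lemma 2.1(b), $\overline\Phi(C)$ is the closure of $SC$ under retracts. Corollary B gives the unique class $\mathbb D$.

Since each $SD$ is closed under $\Phi$-colimits, the strength of Psh from [S, Proposition 6.1] restricts to $S$. It is given by
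$$f^t(b_1,\dots,a,\dots,b_r)=a\star f(b_1,\dots,-,\dots,b_r).$$
This is still a left Kan extension along the unit in the chosen variable. So $S$ is a lax-idempotent strong relative pseudomonad. Every such relative pseudomonad is pseudocommutative [S, Theorem 5.4].

Conversely, let $\mathbb D$ be in the table. By Lemma 2.1(a), $S=\overline{\mathbb D}$ is a full relative sub-pseudomonad of Psh. Let $T\subseteq\mathcal P$ be the free cocompletion under $\Psi=\mathrm{Filt}(\mathbb D)$.

We use the recognition theorem for free cocompletions [KS, §4]. A fully faithful functor $A\to E$ into a $\Psi$-cocomplete category exhibits $E$ as the free $\Psi$-cocompletion of $A$, provided that $A$ generates $E$ under $\Psi$-colimits and each $E(a,-)$ with $a\in A$ preserves them. For $SC\subseteq P(C)$, the first condition holds because $\mathbb D$ is factorizing, and the second is Lemma 2.1(b). So $m_C:TSC\to P(C)$ is an equivalence. ∎
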